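\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\scp}[2]{\langle #1, #2\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Existence and Regularity of Resolvent Boundary Values\\ by the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the optimal limiting absorption principle for a unitary operator $U$ with a conjugate operator $A$. For $U\in\cC^{1,1}(A)$, the resolvent has weak$^*$ continuous boundary values in $B(\cH_{1/2,1},\cH_{-1/2,\infty})$ on the Mourre set. For $U\in\cC^{s+1/2}(A)$ with $s>1/2$, they are locally of class $\Lambda^{s-1/2}$ in $B(\cH_s,\cH_{-s})$. We approximate the operator and the test vector by analytic ones and compare consecutive approximations by the Schwarz lemma. Both statements follow from the one estimate obtained in this way. No differential inequality is used, and the higher-order statement requires no additional resolvent estimates.
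\end{abstract}

\section{Introduction}

Mourre's theory \cite{mourre,abg} turns the local positivity of a commutator into information on the resolvent at the spectrum. For a unitary operator $U$, the sharp results are the two theorems of Kruse \cite{kruse}. The first (Theorem~\ref{thm:LAP} below) gives boundary values of $(1-zU^*)^{-1}$ on the unit circle when $U\in\cC^{1,1}(A)$. The second (Theorem~\ref{thm:Regularity}) determines their smoothness when $U$ is more regular. The aim of this paper is to prove both, in full generality, by a single elementary argument.

The starting point is that the problem is easy if $U$ and the test vector $f$ are analytic with respect to $A$. In that case, conjugation by $\e^{\eps A}$ continues $\scp{f}{(1-zU^*)^{-1}f}$ across the circle. In general, we cut off $U^*$ and $f$ at frequency $2^n$ with respect to $A$ and obtain functions $F_n$ which continue to a distance of order $2^{-n}$ beyond the circle. To compare $F_n$ with $F_{n+1}$, we join the two sets of data by a complex line. On a large disc in this line, the real part of the resolvent matrix element stays above a fixed constant $-L$. The Schwarz lemma then gives
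\begin{align}\label{eq:Idea}
	|F_{n+1}-F_n|\leq C\delta_n\,|L+F_n|,
\end{align}
where $\delta_n$ measures the $n$-th dyadic pieces of $U^*$ and $f$. Under the hypotheses of the first theorem, $\delta_n$ is summable, so $F_n$ converges uniformly. Under those of the second, $\delta_n=O(2^{-n(s-1/2)})$, and Cauchy's inequalities give the regularity of the limit.

The earlier proofs rest on Mourre's differential inequality. This is so for self-adjoint operators with a spectral gap \cite{abg,bg}, for the version of Theorem~\ref{thm:LAP} given by Astaburuaga, Bourget, and Cort\'es \cite{abc}, for contractions \cite{ab}, and in \cite{kruse}. There, one differentiates a regularised resolvent, bounds the resulting terms by quadratic estimates for the resolvent and its adjoint, and applies a nonlinear Gr\"onwall lemma. We replace these steps by \eqref{eq:Idea}. For Theorem~\ref{thm:Regularity}, the proof in \cite[Section~3.4 and Appendix~A]{kruse} goes on to estimate mixed derivatives of arbitrary order through iterated commutator expansions, and then applies a boundary regularity criterion. Here, the theorem follows directly from the estimate that proves existence. The methods of \cite{gj,gerard} also avoid differential inequalities, but they assume more regularity than $\cC^{1,1}(A)$.

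Several ingredients are borrowed. Continuation by complex conjugation parameters is due to Aguilar and Combes \cite{ac}, and its analogy with Mourre's method is well known. It has been applied to analytic approximations of non-analytic potentials in the theory of resonances \cite{mrs}. Our operators $S_{n,0}$ are the regularised operators of Boutet de Monvel and Georgescu \cite{bg}, also used in \cite{kruse}, at dyadic values of the parameter. The positivity in Lemma~\ref{lem:Positivity} is of the same kind as that behind Mourre's quadratic estimate. The final summation is the classical argument of Bernstein and Zygmund from approximation theory \cite[Chapter~III]{zygmund}. The new step is the comparison of consecutive scales in Proposition~\ref{prop:Comparison}.

\subsection{Notation}

Let $\cH$ be a complex Hilbert space, with scalar product antilinear in the first argument, and let $A$ be self-adjoint on $\cH$. We write $\mathbb T$ for the unit circle, $\mathbb D_+$ and $\mathbb D_-$ for its interior and exterior, and $\eps_n=2^{-n}$. The spaces below are those of \cite{kruse}, with the $K$-method of interpolation written out. Beyond their definitions, we need only the standard embeddings \eqref{eq:EmbeddingVectors} and \eqref{eq:EmbeddingOperators}, for which we refer to \cite[Chapters~3 and~5]{abg}.

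\subsubsection{Spaces of Vectors}

For $s\geq0$, let $\cH_s=D(|A|^s)$, with norm $\|f\|_s=\|(1+A^2)^{s/2}f\|$. The space $\cH_{1/2,1}=(\cH_1,\cH)_{1/2,1}$ consists of the vectors $f$ for which the norm
\begin{align}
	\|f\|_{1/2,1}=\sum_{n\geq0}\eps_n^{-1/2}K(\eps_n,f),
	\qquad K(\eps,f)=\inf_{g\in\cH_1}\big(\|f-g\|+\eps\|g\|_1\big),
\end{align}
is finite. There are continuous embeddings
\begin{align}\label{eq:EmbeddingVectors}
	\cH_s\subset\cH_{1/2,1}\subset\cH_{1/2},\qquad s>1/2.
\end{align}
The duals of $\cH_s$ and $\cH_{1/2,1}$ are $\cH_{-s}$ and $\cH_{-1/2,\infty}$. Thus, $B(\cH_s,\cH_{-s})$ and $B(\cH_{1/2,1},\cH_{-1/2,\infty})$ are the spaces of bounded sesquilinear forms on $\cH_s$ and $\cH_{1/2,1}$.

\subsubsection{Classes of Operators}

For $T\in B(\cH)$ and $\tau\in\mathbb R$, set $\cW_\tau[T]=\e^{-\I\tau A}T\e^{\I\tau A}$. We write $T\in C^m_{\mathrm u}(A)$ if this is a $C^m$ function of $\tau$ in norm. Its derivatives are then $\I^j\cW_\tau\cA^j[T]$, where $\cA[T]=[T,A]$. For any $T\in B(\cH)$, let
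\begin{align}
	\omega_m(\eps,T)=\inf_{S\in C^m_{\mathrm u}(A)}\Big(\|T-S\|+\eps^m\sum_{j=0}^m\|\cA^j[S]\|\Big).
\end{align}
The classes $\cC^{1,1}(A)=(C^2_{\mathrm u}(A),C^0_{\mathrm u}(A))_{1/2,1}$ and $\cC^\sigma(A)=(C^m_{\mathrm u}(A),C^0_{\mathrm u}(A))_{1-\sigma/m,\infty}$, where $m$ is any integer larger than $\sigma>0$, are given by the respective conditions
\begin{align}\label{eq:Classes}
	\sum_{n\geq0}\eps_n^{-1}\omega_2(\eps_n,T)<\infty,
	\qquad
	\sup_{n\geq0}\eps_n^{-\sigma}\omega_m(\eps_n,T)<\infty.
\end{align}
They are stable under taking adjoints, and
\begin{align}\label{eq:EmbeddingOperators}
	\cC^\sigma(A)\subset\cC^{1,1}(A)\subset C^1_{\mathrm u}(A),\qquad \sigma>1.
\end{align}

\subsubsection{Classes of Functions}

For a function $u$ from $\mathbb T$ to a Banach space, set $\Delta_\theta u(\zeta)=u(\e^{\I\theta}\zeta)-u(\zeta)$. Given $\alpha>0$, the class $\Lambda^\alpha$ consists of the continuous functions with $\|\Delta_\theta^ku\|_\infty\leq C|\theta|^\alpha$ for some integer $k>\alpha$ and all $\theta\in\mathbb R$. A function $u$ on an open set is locally of class $\Lambda^\alpha$ if $\chi u\in\Lambda^\alpha$ for each smooth $\chi$ with compact support in that set. On $\mathbb R$, rotations are replaced by translations.

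\subsection{The Mourre Estimate}

Let $U\in\cC^{1,1}(A)$ be unitary, and set
\begin{align}
	V=U^*,\qquad M=U^*[A,U].
\end{align}
The operator $M$ is bounded and self-adjoint. Differentiating $\cW_\tau[V]\cW_\tau[U]=1$ at $\tau=0$ gives $\cA[V]=MV$. A point $\zeta_0\in\mathbb T$ belongs to the Mourre set $\mu^A(U)$ if
\begin{align}\label{eq:Mourre}
	\eta(U)M\eta(U)\geq a\,\eta(U)^2
\end{align}
for some $a>0$ and some real $\eta\in C^\infty(\mathbb T)$ with $\eta(\zeta_0)\neq0$. This set is open, and it does not change if $M$ is replaced by $UMU^*=[A,U]U^*$.

\subsection{Main Results}

The following are Theorems~1.1 and~1.2 of \cite{kruse}.

\begin{thm}\label{thm:LAP}
	If $U\in\cC^{1,1}(A)$ is unitary, then $z\mapsto(1-zU^*)^{-1}$ has a weak$^*$ continuous extension from $\mathbb D_\pm$ to $\mathbb D_\pm\cup\mu^A(U)$, with values in $B(\cH_{1/2,1},\cH_{-1/2,\infty})$.
\end{thm}

Weak$^*$ continuity is the continuity of all matrix elements between vectors of $\cH_{1/2,1}$. Let $B_\pm(\zeta)$ be the values of the two extensions at $\zeta\in\mu^A(U)$.

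\begin{thm}\label{thm:Regularity}
	If $s>1/2$ and $U\in\cC^{s+1/2}(A)$ is unitary, then $B_\pm:\mu^A(U)\to B(\cH_s,\cH_{-s})$ are locally of class $\Lambda^{s-1/2}$.
\end{thm}

\subsection{Self-Adjoint Operators}

The self-adjoint statements, with no spectral gap required, follow by the Cayley transform as in \cite{frt,kruse}. Let $H$ be self-adjoint with $(H+\I)^{-1}\in\cC^{1,1}(A)$. Its Mourre set $\mu^A(H)$ consists of the points $\lambda$ such that $\chi(H)[H,\I A]\chi(H)\geq a\chi(H)^2$ for some $a>0$ and some real $\chi\in C_0^\infty(\mathbb R)$ with $\chi(\lambda)\neq0$. Set $\kappa(z)=(z-\I)/(z+\I)$. Then, $U=\kappa(H)=1-2\I(H+\I)^{-1}$ has the same regularity as $(H+\I)^{-1}$, and
\begin{align*}
	[-A,U]U^*&=2(H+\I)^{-1}[H,\I A](H-\I)^{-1},\\
	(H-z)^{-1}&=\frac{2\I}{z^2+1}(1-\kappa(z)U^*)^{-1}-\frac1{z-\I},\qquad z\notin\mathbb R\cup\{\pm\I\}.
\end{align*}
The first identity (see \cite[Theorem~6.2.10]{abg}) shows that $\kappa(\mu^A(H))\subset\mu^{-A}(U)$. The spaces and classes above are the same for $A$ and $-A$, and local $\Lambda^\alpha$ regularity is preserved by smooth factors and smooth changes of variable. The second identity therefore gives the following.

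\begin{cor}
	If $(H+\I)^{-1}\in\cC^{1,1}(A)$, then $(H-z)^{-1}\in B(\cH_{1/2,1},\cH_{-1/2,\infty})$ extends weak$^*$ continuously from either half-plane to $\mu^A(H)$. If $(H+\I)^{-1}\in\cC^{s+1/2}(A)$ with $s>1/2$, the boundary values are locally of class $\Lambda^{s-1/2}$ in $B(\cH_s,\cH_{-s})$.
\end{cor}

\section{Analytic Approximation with Respect to $A$}

In this section, we construct the approximations of $V$ and of a vector $f$. From now on, $U\in\cC^{1,1}(A)$ is unitary and $f\in\cH_{1/2,1}$.

\subsection{Multipliers}

For $\psi\in C_0^\infty(\mathbb R)$, $\eps>0$, and $T\in B(\cH)$, we define the strong integral
\begin{align}
	\psi(\eps\cA)[T]=\int_{\mathbb R}\widehat\psi(t)\,\cW_{\eps t}[T]\diff t,
	\qquad \widehat\psi(t)=\frac1{2\pi}\int_{\mathbb R}\e^{-\I tx}\psi(x)\diff x.
\end{align}
It depends on $\psi$ and $\eps$ only through the function $x\mapsto\psi(\eps x)$, and its norm is at most $\|\widehat\psi\|_{L^1}\|T\|$.

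\begin{lem}\label{lem:Multipliers}
	Let $\psi\in C_0^\infty(\mathbb R)$.
	\begin{enumerate}
		\item[(a)] As $\eps\to0$, we have $\psi(\eps\cA)[V]=\psi(0)V+\eps\psi'(0)MV+o(\eps)$ in norm.
		\item[(b)] If $\psi$ vanishes near $0$, then $\|\psi(\eps\cA)[V]\|\leq C_{\psi,m}\,\omega_m(\eps,V)$ for every $m\geq1$.
		\item[(c)] Let $\psi_\tau(x)=\e^{\I\tau x}\psi(x)$. Then, $\tau\mapsto\psi_\tau(\cA)[V]$ is entire, and equals $\cW_\tau[\psi(\cA)[V]]$ for real $\tau$.
	\end{enumerate}
\end{lem}

\begin{proof}
	(a) Since $V\in C^1_{\mathrm u}(A)$, the quotient $\eps^{-1}(\cW_{\eps t}[V]-V)$ tends to $\I tMV$ in norm and is bounded by $|t|\|M\|$. Integrate against $\widehat\psi$ and use dominated convergence, together with $\int\widehat\psi(t)\diff t=\psi(0)$ and $\int\I t\widehat\psi(t)\diff t=\psi'(0)$.

	(b) Write $\psi(x)=x^m\rho(x)$ with $\rho\in C_0^\infty(\mathbb R)$. For $S\in C^m_{\mathrm u}(A)$, integration by parts gives
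	\begin{align*}
		\psi(\eps\cA)[V]=\psi(\eps\cA)[V-S]+\eps^m\rho(\eps\cA)[\cA^m[S]].
	\end{align*}
	Take norms, and then the infimum over $S$.

	(c) We have $\psi_\tau(\cA)[V]=\int\widehat\psi(t-\tau)\cW_t[V]\diff t$, where $\widehat\psi$ is entire and decreases rapidly on horizontal strips. For real $\tau$, substitute $t+\tau$ for $t$.
\end{proof}

\subsection{Dyadic Approximations and Their Deformations}

Fix an even real function $\varphi\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$, and set
\begin{align}
	V_n=\varphi(\eps_n\cA)[V],\qquad f_n=\mathbf 1_{[-1,1]}(\eps_nA)f.
\end{align}
Then, $f_n\to f$, and $V_n\to V$ in norm by Lemma~\ref{lem:Multipliers}(a). By part~(c), $\cW_\tau[V_n]$ extends to an entire function $V_n(\tau)$. We deform the approximations of index $n$ and $n+1$ with the \emph{same} parameter $\tau=\I\eps_n$. That is, for $j\in\{0,1\}$, we set
\begin{align}
	S_{n,j}=V_{n+j}(\I\eps_n),\qquad
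	p_{n,j}=\e^{\eps_nA}f_{n+j},\qquad
	q_{n,j}=\e^{-\eps_nA}f_{n+j}.
\end{align}
The distance between the two approximations is measured by
\begin{align}\label{eq:Delta}
	\delta_n=\eps_n^{-1}\|S_{n,1}-S_{n,0}\|+\eps_n^{-1/2}\|f_{n+1}-f_n\|.
\end{align}

\begin{lem}\label{lem:Approximation}
	For each $n$ and $j$, and all sufficiently small $|z|$,
	\begin{align}\label{eq:Invariance}
		\scp{q_{n,j}}{(1-zS_{n,j})^{-1}p_{n,j}}=\scp{f_{n+j}}{(1-zV_{n+j})^{-1}f_{n+j}}.
	\end{align}
	Moreover, $S_{n,0}=(1-\eps_nM)V+o(\eps_n)$ in norm, and
	\begin{align}\label{eq:Summable}
		\sum_{n\geq0}\eps_n^{-1}\|S_{n,1}-S_{n,0}\|<\infty,
		\qquad
		\sum_{n\geq0}\eps_n^{-1/2}\|f_{n+1}-f_n\|\leq\|f\|_{1/2,1}.
	\end{align}
	If $U\in\cC^{s+1/2}(A)$ and $f\in\cH_s$ with $s>1/2$, then $\delta_n\leq(C+\|f\|_s)\,\eps_n^{s-1/2}$, with $C$ independent of $n$ and $f$.
\end{lem}

\begin{proof}
	For every integer $k\geq0$, the entire function
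	\begin{align*}
		\tau\mapsto\scp{\e^{-\I\overline\tau A}f_{n+j}}{V_{n+j}(\tau)^k\,\e^{-\I\tau A}f_{n+j}}
	\end{align*}
	is constant on $\mathbb R$. Hence, its values at $\I\eps_n$ and at $0$ agree, and summing the Neumann series gives \eqref{eq:Invariance}.

	By Lemma~\ref{lem:Multipliers}(c), $S_{n,j}=\xi_j(\eps_n\cA)[V]$ with $\xi_j(x)=\e^{-x}\varphi(2^{-j}x)$. Part~(a) gives the expansion of $S_{n,0}$. Since $\xi_1-\xi_0$ vanishes near $0$, part~(b) gives $\|S_{n,1}-S_{n,0}\|\leq C_m\omega_m(\eps_n,V)$. Finally, $\|f_{n+1}-f_n\|\leq\|\mathbf 1_{(1,\infty)}(\eps_n|A|)f\|$. By the spectral theorem, this is at most $K(\eps_n,f)$, and at most $\eps_n^s\|f\|_s$ if $f\in\cH_s$. The remaining claims now follow from \eqref{eq:Classes} and the definition of $\|f\|_{1/2,1}$.
\end{proof}

\section{Comparison by the Schwarz Lemma}

Fix $\zeta_0\in\mu^A(U)$, and let $a$ and $\eta$ be as in \eqref{eq:Mourre}. Choose $d\in(0,1)$ such that $\eta$ has no zero on $I=\{\zeta\in\mathbb T\mid|\zeta-\zeta_0|\leq2d\}$. We set $c=a/5$ and
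\begin{align}
	J=\{\zeta\in\mathbb T\mid|\zeta-\zeta_0|<d\},
	\qquad
	\Omega_n=\{r\zeta\mid\zeta\in J,\ 0<r<1+c\eps_n\}.
\end{align}
The sets $\Omega_n$ form a decreasing sequence of connected open sectors, all of which contain $J$.

\subsection{A Lower Bound}

The Mourre estimate gives a lower bound that holds for every operator near $(1-\eps_nM)V$, whether or not it is regular with respect to $A$.

\begin{lem}\label{lem:Positivity}
	The following holds for all sufficiently large $n$. If $\|S-(1-\eps_nM)V\|\leq2c\eps_n$ and $z\in\Omega_n$, then $1-zS$ has an inverse of norm at most $(c\eps_n)^{-1}$, and
	\begin{align}\label{eq:Positivity}
		\Re\scp{q}{(1-zS)^{-1}p}\geq-\frac{\|p-q\|^2}{4c\eps_n},\qquad p,q\in\cH.
	\end{align}
\end{lem}

\begin{proof}
	Write $\eps=\eps_n$, $z=r\zeta$, and $E=\mathbf 1_I(U)$. Multiplying \eqref{eq:Mourre} on both sides by $(\mathbf 1_I/\eta)(U)$ gives $E(M-a)E\geq0$. Let $u$ be a unit vector, and set $x=\|u-\zeta Vu\|=\|(U-\zeta)u\|$. Then, $\|(1-E)u\|\leq x/d$, so that $\scp{u}{(M-a)u}\geq-2\|M-a\|x/d$. With $b=2\|M-a\|/d+\|M\|$, we therefore have
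	\begin{align*}
		\Re\scp{u}{\zeta Vu}=1-\tfrac12x^2,\qquad \Re\scp{u}{M\zeta Vu}\geq a-bx.
	\end{align*}
	If $n$ is so large that $b^2\eps\leq2c$ and $2c\eps\leq1$, it follows that
	\begin{align*}
		\Re\scp{u}{\zeta Su}\leq1-\tfrac12x^2-a\eps+b\eps x+2c\eps
		\leq1-3c\eps+\tfrac12b^2\eps^2\leq1-2c\eps,
	\end{align*}
	and hence $\Re(1-zS)\geq1-(1+c\eps)(1-2c\eps)\geq c\eps$. Thus, $1-zS$ and its adjoint are bounded below by $c\eps$, which proves the first claim. For $v=(1-zS)^{-1}p$, we get
	\begin{align*}
		\Re\scp{q}{v}=\Re\scp{(1-zS)v}{v}+\Re\scp{q-p}{v}\geq c\eps\|v\|^2-\|p-q\|\|v\|.
	\end{align*}
	Completing the square gives \eqref{eq:Positivity}.
\end{proof}

\subsection{Consecutive Approximations}

By Lemma~\ref{lem:Approximation}, we can fix $N$, independent of $f$, such that, for $n\geq N$, Lemma~\ref{lem:Positivity} applies and
\begin{align}\label{eq:ChoiceOfN}
	\|S_{n,0}-(1-\eps_nM)V\|\leq c\eps_n,\qquad\|S_{n,1}-S_{n,0}\|\leq c\eps_n/4.
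\end{align}
For $n\geq N$, the function
\begin{align}
	F_n(z)=\scp{q_{n,0}}{(1-zS_{n,0})^{-1}p_{n,0}}
\end{align}
is then holomorphic on $\Omega_n$. By \eqref{eq:Invariance} and the identity theorem, it equals $\scp{f_n}{(1-zV_n)^{-1}f_n}$ on the part of $\Omega_n$ where $|z|\|V_n\|<1$. Since $V_n\to V$ in norm and $f_n\to f$,
\begin{align}\label{eq:InteriorLimit}
	\lim_{n\to\infty}F_n(r\zeta)=\scp{f}{(1-r\zeta V)^{-1}f},\qquad 0<r<1,\ \zeta\in J.
\end{align}
Both theorems will be read off from the next estimate.

\begin{prop}\label{prop:Comparison}
	There is a constant $C$ such that, for all $n\geq N$ and all $f$ with $\|f\|_{1/2,1}\leq c/4$,
	\begin{align}
		\sup_{\Omega_n}|F_n|\leq C,\qquad\sup_{\Omega_{n+1}}|F_{n+1}-F_n|\leq C\delta_n.
	\end{align}
\end{prop}

\begin{proof}
	By \eqref{eq:Summable} and \eqref{eq:ChoiceOfN}, we have $\delta_n\leq c/2$, so the set $D=\{w\in\mathbb C\mid|w|\delta_n<c\}$ contains $0$ and $1$. For $w\in D$, define
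	\begin{align*}
		S(w)&=S_{n,0}+w(S_{n,1}-S_{n,0}),\\
		p(w)&=p_{n,0}+w(p_{n,1}-p_{n,0}),\\
		q(w)&=q_{n,0}+\overline w(q_{n,1}-q_{n,0}).
	\end{align*}
	From \eqref{eq:Delta} and \eqref{eq:ChoiceOfN}, we get $\|S(w)-(1-\eps_nM)V\|\leq2c\eps_n$. Since $|\e^x-\e^{-x}|\leq3|x|^{1/2}$ on $[-1,1]$ and $\e^{\pm x}\leq\e^2$ on $[-2,2]$, we also have
	\begin{align*}
		\|p(w)-q(w)\|\leq3\eps_n^{1/2}\|f\|_{1/2}+2\e^2|w|\|f_{n+1}-f_n\|
		\leq\big(3\|f\|_{1/2}+2\e^2c\big)\eps_n^{1/2}.
	\end{align*}
	By Lemma~\ref{lem:Positivity} and \eqref{eq:EmbeddingVectors}, there is thus a constant $L>0$, independent of $n$ and $f$, such that
	\begin{align}
		h(z,w)=L+\scp{q(w)}{(1-zS(w))^{-1}p(w)}
	\end{align}
	is holomorphic on $\Omega_n\times D$ and has positive real part. By definition, $h(\cdot,0)=L+F_n$. Moreover, $h(\cdot,1)=L+F_{n+1}$ on $\Omega_{n+1}$, because, by \eqref{eq:Invariance}, both sides equal $L+\scp{f_{n+1}}{(1-zV_{n+1})^{-1}f_{n+1}}$ for small $|z|$.

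	Fix $z\in\Omega_{n+1}$ and omit it from the notation. The function $w\mapsto(h(w)-h(0))/(h(w)+\overline{h(0)})$ maps $D$ into the unit disc and vanishes at $0$. By the Schwarz lemma, its modulus at $w=1$ is at most $\delta_n/c$. (If $\delta_n=0$, then $h$ does not depend on $w$.) Hence,
	\begin{align*}
		|h(1)-h(0)|\leq\frac{\delta_n}{c}\big(|h(1)-h(0)|+2|h(0)|\big).
	\end{align*}
	As $\delta_n/c\leq1/2$, we conclude that
	\begin{align}\label{eq:Step}
		|F_{n+1}-F_n|\leq\frac{4\delta_n}{c}\,|L+F_n|\quad\text{on }\Omega_{n+1}.
	\end{align}
	In particular, $|L+F_n|\leq|L+F_N|\prod_{k\geq N}(1+4\delta_k/c)$ on $\Omega_n$. The product is bounded uniformly in $f$ by \eqref{eq:Summable}, and $|F_N|\leq\e^2\|f\|^2/(c\eps_N)$ by Lemma~\ref{lem:Positivity}. This proves the first estimate. Inserting it into \eqref{eq:Step} proves the second.
\end{proof}

\section{Proofs of Main Results}

It suffices to treat $\mathbb D_+$, because
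\begin{align}
	(1-zU^*)^{-1}=1-\big((1-\overline z^{\,-1}U^*)^{-1}\big)^*,\qquad z\in\mathbb D_-,
\end{align}
which transfers both statements to $\mathbb D_-$, with $B_-=1-B_+^*$. Both statements are also local, so we may work on the arc $J$ around an arbitrary point $\zeta_0\in\mu^A(U)$.

\begin{proof}[Proof of Theorem~\ref{thm:LAP}]
	Let $\|f\|_{1/2,1}\leq c/4$. The set $\Sigma=\{r\zeta\mid\zeta\in J,\ 0<r\leq1\}$ is a neighbourhood of $\zeta_0$ in the closed unit disc and lies in every $\Omega_n$. By Proposition~\ref{prop:Comparison} and \eqref{eq:Summable}, the functions $F_n$ converge uniformly on $\Sigma$. By \eqref{eq:InteriorLimit}, their limit is a continuous extension of $\scp{f}{(1-zU^*)^{-1}f}$, and it is bounded by $C$. By homogeneity and polarisation, $\scp{g}{(1-zU^*)^{-1}f}$ extends continuously to $\Sigma$ for all $f,g\in\cH_{1/2,1}$, with the bound $C'\|g\|_{1/2,1}\|f\|_{1/2,1}$. The boundary values are therefore bounded sesquilinear forms on $\cH_{1/2,1}$.
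\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Regularity}]
	Set $\alpha=s-1/2$. By a partition of unity, it is enough to show that $\chi B_+\in\Lambda^\alpha$ for $\chi\in C_0^\infty(J)$. Let $f$ range over a ball about $0$ in $\cH_s$ on which $\|f\|_{1/2,1}\leq c/4$. All constants below are uniform on this ball. By the preceding proof, we have on $\mathbb T$
	\begin{align}\label{eq:Series}
		\chi\scp{f}{B_+f}=\chi F_N+\sum_{n\geq N}u_n,\qquad u_n=\chi\,(F_{n+1}-F_n).
	\end{align}
	By Proposition~\ref{prop:Comparison} and Lemma~\ref{lem:Approximation}, $|F_{n+1}-F_n|\leq C\eps_n^\alpha$ on $\Omega_{n+1}$. For some $\gamma>0$ independent of $n$, this sector contains the disc of radius $\gamma\eps_n$ about each point of $\operatorname{supp}\chi$. Cauchy's inequalities thus give $|\partial_t^k(u_n(\e^{\I t}))|\leq C_k\eps_n^{\alpha-k}$ for every $k\geq0$. In the same way, each derivative of $\chi F_N$ is bounded. We estimate the $k$-th difference of each term of \eqref{eq:Series} either by the supremum of that term or by its $k$-th derivative, and then polarise. For every $k\geq1$, this yields
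	\begin{align}
		\sup_{\zeta\in\mathbb T}\|\Delta_\theta^k(\chi B_+)(\zeta)\|_{B(\cH_s,\cH_{-s})}
		\leq C_k\sum_{n\geq0}2^{-n\alpha}\min\{1,(2^n|\theta|)^k\}.
	\end{align}
	For $k=1$, the right-hand side tends to $0$ with $\theta$, so $\chi B_+$ is norm continuous. For $k>\alpha$, the terms with $2^n|\theta|\leq1$ and those with $2^n|\theta|>1$ form two geometric sums, each bounded by $C|\theta|^\alpha$. Hence, $\chi B_+\in\Lambda^\alpha$.
\end{proof}

\end{document}
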